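# Handoff-free loss-correcting quantum computing with two rigid atom arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

Moving an atom between a static trap and a mobile trap is a leading cause of loss in neutral-atom processors. Sharma et al. recently reduced these handoffs from four to at most two per logical gate. We give an architecture in which no atom of the processor changes trap between its preparation and its measurement. It has two rigid arrays, and every syndrome-extraction round moves each surface-code patch from one array into an arbitrary slot of the other. Error correction thus performs the routing, with a gate count that does not depend on the route.

On $N$ slots, any CX layer can be routed in $O(\log N)$ rounds of at most seven array translations. For $r$ rounds at half occupancy, the optimal number of translations per round is $N^{1/(2r)}$, up to a factor $O(\log^2N)$. Given encoded resource states, a matching decoder corrects any $\ell$ losses and $f$ other faults with $\ell+2f<d$ throughout a universal computation. With the error rates of Sharma et al., and leaving transport aside, the loss per logical gate falls from at most 0.5% to 0.1%. All results are analytical.

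## I. Introduction

Fault-tolerant quantum computing with neutral atoms must cope with atom loss. A lost atom silently skips its gates and is noticed only at readout. Sharma et al. [1] showed that layout and compilation strongly affect how much loss a program accumulates. They use a single compute zone, parallel routing and deferred trap transfers. Against a zoned baseline [2], they report 1.25× less loss per syndrome-extraction (SE) round on average, up to 8.5× faster CX routing, and logical error rates lower by up to two orders of magnitude.

Three limitations remain. First, atoms are still handed between static (SLM) and mobile (AOD) traps, and each handoff loses twice as many atoms as an entangling gate. Second, only moves with equal displacements share an AOD, so the routing cost of a layer can be linear in the number of patches. Third, the SWAP-based SE of [3], which [1] adopts, has loss distance only about $d/2$ when Pauli errors are present [4].

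We address all three with one observation. A loss-correcting SE round already replaces every data atom by a fresh one, and the fresh atoms can belong to another array, at any position we choose. Our contributions are:

- **No handoffs.** Two rigid arrays run any Clifford+T program on supplied resource states without transferring a live atom (Theorem 1).
- **Routing inside error correction.** Any CX layer takes $O(\log N)$ translations, against a linear worst case for the router of [1] (Theorem 2). We determine the trade-off between rounds and translations up to logarithmic factors (Theorem 3).
- **Full loss distance for whole programs.** Matching attains the optimal condition $\ell+2f<d$, with one round per gate layer and adaptive measurements (Theorem 4).

## II. Background

### A. Hardware and noise

As in [1], we assume selective one- and two-qubit gates and a readout with outcomes 0, 1 and "lost". Loss flags are reliable, and a gate involving a lost atom acts as the identity.

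A *fault* is an arbitrary qubit channel at one location: a preparation, gate, measurement, or idle period between consecutive operations on an atom. An atom is *live* from its preparation to its measurement.

### B. Surface code

Let $d\ge3$ be odd. Sites are $(i,j)$, with row $i$ and column $j$ in $\{1,\dots,d\}$. In round $\tau$, a position is *even* if $i+j+\tau$ is even, and *odd* otherwise. Plaquette $(i,j)$ consists of the sites in $\{i-1,i\}\times\{j-1,j\}$. The rotated surface code $\mathcal C_\tau$ has

- Z checks on even plaquettes with $2\le i\le d$ and $1\le j\le d+1$;
- X checks on odd plaquettes with $1\le i\le d+1$ and $2\le j\le d$.

Every row carries a logical Z, and every column a logical X.

## III. Related Work

**Compilers.** Atomique [5] keeps atoms in fixed arrays and pays for connectivity with SWAP gates. Constantinides et al. [6] route arbitrary permutations in $\Theta(\sqrt N\log N)$ steps, or $\Theta(\log N)$ steps with selective transfers. Each step uses handoffs. Theorem 2 is an analogue of their hypercube protocol with SE rounds in place of transfers. Theorem 3 draws on Valiant's randomized routing [7]. Overlapping pairs of patches and measurements in an adaptively chosen basis also appear in [8].

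**Loss correction protocols.** The Mid-SWAP [4] and moonwalking [9] circuits exchange data and ancilla roles within SE. These and foliated circuits [10] reach loss distance about $d$ on the rotated code with most-likely-error or branch-and-bound decoders. Their matching decoders reach about $2d/3$. Matching reaches $d$ on the unrotated code, at twice the space-time cost [4].

Our round is a version of the three-coupler circuit of McEwen, Bacon and Gidney [11]. It uses the freedom to choose which qubit is measured [11], [12], with boundaries arranged so that a patch leaves one array completely. The decoder combines loss envelopes [4], zero-weight erased edges [13] and matching along a single observable [14], [15].

## IV. Research Problem

The loss of an atom between rounds is modelled in [1] by

$$p_{\rm loss}\approx n_{\rm pick}p_{\rm pick}+n_{\rm mv}p_{\rm mv}+n_{\rm gate}p_{\rm gate},\tag{1}$$

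which counts handoffs, moves and gates. Here $p_{\rm pick}=0.2\%$ and $p_{\rm gate}=0.1\%$, and imaging loses a further 0.1%.

Handoffs serve two purposes. They select which patches move, and they remove used atoms for readout. Replacing them by SWAP gates would only shift the loss into the last term.

*Can both purposes be served by gates that error correction needs anyway? How much motion does arbitrary connectivity then require? Can the full code distance be kept with an efficient decoder?*

## V. Compiler Methods

### A. Input programs and target architecture

A program is a fixed circuit of CX gates on patches. Patches enter as encoded inputs, and each is eventually measured in X or Z. The basis may depend on earlier logical outcomes.

With inputs $|0\rangle,|+\rangle,|Y\rangle,|T\rangle$, this is universal by gate teleportation. A CX onto $|T\rangle$ or $|Y\rangle$, followed by a Z measurement of the target, applies $T^{\pm1}$ or $S^{\pm1}$. Measuring $|Y\rangle$ in X instead applies only a Pauli, which makes the S correction optional. Exchanging X and Z gives $\sqrt X$, and $H\propto S\sqrt X S$. Pauli byproducts are tracked in software.

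The processor has two *carriers*. Each is a square lattice of traps that moves only by translation. It holds a grid of $N/2$ *cells*, each with two interleaved patch *slots*. Within a cell, site $(i,j)$ of slot $\beta\in\{0,1\}$ lies at lattice point $(i,2j+\beta)$. An extra row $i=0$ and column $j=d+1$ hold spare atoms. A transversal CX within a cell needs no motion.

At the start of a round, the *old* carrier holds all patches and the *new* carrier is freshly prepared. The round has three phases.

1. The old carrier visits a sequence of *stops*. At each stop, every patch that overlays its destination slot hops into the new carrier (Sec. V-B).
2. The old carrier goes to readout. It is measured, its vacancies are refilled, and it is prepared again. A patch is measured logically by not hopping.
3. The next CX layer is applied within cells of the new carrier, and the carriers exchange roles.

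Inputs arrive in $\mathcal C_\tau$ on a factory carrier, which acts as their old carrier at an additional stop. The factories themselves are outside our analysis.

At a stop, the new lattice is offset from the old by $(\tfrac12,-\tfrac12)$ spacings. Moving along one axis at a time therefore keeps all traps at least half a spacing apart. Every gate below spans fewer than 2.6 spacings.

### B. The hopping round

Let $a_{ij}$ be the fresh atom at site $(i,j)$. Normally the old data atom is called $b_{ij}$.

The even sites of column $d$ and the odd sites of row 1 are *special*. There the old data atom is called $o_{ij}$, and $b_{ij}$ is a spare atom of the old carrier. Spares start in $|0\rangle$ in column $d$ and in $|+\rangle$ in row 1. The corner $(1,d)$ has no spare.

Prepare $a_{ij}$ in $|+\rangle$ on even sites and in $|0\rangle$ on odd sites. Write $u\to v$ for a CX with control $u$, and omit gates that leave the grid.

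1. On even sites, apply $a_{ij}\to$ old data atom. On odd sites, apply old data atom $\to a_{ij}$.
2. For every even site, apply $a_{ij}\to b_{i+1,j}$ and $b_{ij}\to a_{i,j+1}$.
3. Do the same for every odd site.
4. On even sites outside row 1, apply $a_{ij}\to b_{ij}$. On odd sites outside column $d$, apply $b_{ij}\to a_{ij}$.

At readout, measure $b_{ij}$ in Z on even sites, except in row 1, where it is measured in X. On odd sites measure it in X, except in column $d$, where it is measured in Z. Measure $o_{ij}$ in Z on even sites and in X on odd sites.

To analyze the round, let an atom's name denote its Z operator, and write products as sums. The gate $u\to v$ carries $v$ to $u+v$ and fixes $u$. Omitting terms outside the grid, define

$$P_{ij}=a_{ij}+b_{ij},\qquad V_{ij}=P_{ij}+a_{i-1,j}+b_{i,j-1},\qquad W_{ij}=V_{ij}+P_{i-1,j-1}.$$

We also use the following notation:

- $\omega_i=o_{id}$ if $(i,d)$ is even, and $\omega_i=0$ otherwise.
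- $R_i=\omega_i+\sum_j a_{ij}$.
- $E_i$ and $O_i$ are the sums of $b_{ij}$ over the even and odd sites of row $i$ with $j<d$.
- $S_{ij}$ and $S'_{ij}$ are plaquette sums on the old data atoms and on the fresh atoms.

Table I follows operators through the four steps. We call each line a *track*. Closing tracks read the old checks, and opening tracks create the new ones. Both have $2\le i\le d$.

**Table I. Z tracks. Bracketed terms occur only for $j=d$.**

| Track | Start | After 1 | After 2 | After 3 | After 4 |
|---|---|---|---|---|---|
| Closing $(i,j)$, even, $j\le d$ | $S_{ij}+a_{i-1,j}\,[+b_{id}]$ | $W_{ij}\,[+\omega_i]$ | $V_{ij}\,[+\omega_i]$ | $P_{ij}\,[+\omega_i]$ | $b_{ij}\,[+\omega_i]$ |
| Closing $(i,d+1)$, even | $S_{i,d+1}$ | $b_{id}+a_{i-1,d}+\omega_{i-1}$ | $b_{id}+\omega_{i-1}$ | unchanged | unchanged |
| Opening $(i,j)$, odd, $j\le d$ | $a_{ij}$ | $P_{ij}$ | $V_{ij}$ | $W_{ij}$ | $S'_{ij}+b_{i,j-1}\,[+b_{id}]$ |
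| Opening $(i,d+1)$, odd | $b_{id}$ | $b_{id}$ | $b_{id}$ | $b_{id}+a_{i-1,d}$ | $S'_{i,d+1}+b_{id}$ |
| Row $i$ | old row $i$ plus its odd-site $a_{ij}$ | $R_i+E_i$ | $R_i$ | $R_i+O_i$ | $R_i$ |

**Lemma 1.**

(a) The round measures the checks of $\mathcal C_\tau$. It leaves the logical state on the fresh atoms, in $\mathcal C_{\tau+1}$, up to a known Pauli operator.

(b) At every time, each atom lies in at most two closing or opening tracks.

(c) Row track $i$ contains only atoms of row $i$. The sum of row tracks $i-1$ and $i$ equals the sum of all closing and opening tracks with first index $i$.

The counterparts of (b) and (c) hold for X tracks and columns.

*Proof.* Each entry of Table I follows from its neighbour by the CX rule. Consider reflecting $(i,j)\mapsto(d+1-j,\,d+1-i)$ and exchanging X with Z, which reverses every CX. This maps the code and circuit of one parity of $\tau$ to those of the other. It therefore supplies the X tracks.

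(a) Every non-data atom in the first column of the table starts in $|0\rangle$. Every old-carrier atom in the last column is measured in Z. Hence closing tracks measure the old checks, opening tracks fix the new checks, and row tracks transport logical Z. The X tracks do the same for X.

(b) We go through the five times.

- At the start, a data atom lies in at most two checks. An odd-site $a_{ij}$ can lie only in tracks $(i,j)$ and $(i+1,j)$. A spare $b_{id}$ lies in $(i,d)$ and $(i,d+1)$.
- After step 1, an odd-site $a_{ij}$ can lie only in $(i,j)$ and $(i+1,j)$, and an odd-site $b_{ij}$ only in $(i,j)$ and $(i,j+1)$. An even-site atom can lie only in $(i,j)$ and $(i+1,j+1)$, except that a spare $b_{id}$ lies in $(i,d)$ and $(i,d+1)$.
- After step 2, any $a_{ij}$ can lie only in $(i,j)$ and $(i+1,j)$, and any $b_{ij}$ only in $(i,j)$ and $(i,j+1)$.
- After step 3, the pattern for the $a$ and $b$ atoms is that after step 1 with parities exchanged.
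- After step 4, each $a_{ij}$ lies in at most two new checks, and $b_{ij}$ can lie only in $(i,j)$ and $(i,j+1)$.

From step 1 onwards, $\omega_i$ can lie only in $(i,d)$ and $(i+1,d+1)$.

(c) The first claim is visible in the table. After step 2, the tracks with first index $i$ sum to

$$\sum_{j=1}^dV_{ij}+b_{id}+\omega_i+\omega_{i-1}=R_i+R_{i-1}.$$

Propagating through the gates gives the identity at all other times. ∎

**Theorem 1 (no handoffs).** One round realizes any injective assignment of the patches to slots of the new carrier. It uses one stop per distinct displacement and $4d^2-3d$ two-qubit gates per patch. No live atom changes trap. Each atom is live for at most two rounds and undergoes at most nine two-qubit gates, including the transversal CX.

*Proof.* Run each patch's circuit at the stop matching its displacement. Different patches use disjoint atoms, so Lemma 1 applies to each. Step 1 has $d^2$ gates, steps 2 and 3 together have $2d(d-1)$, and step 4 has $d^2-d$.

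An atom meets at most four gates in the new carrier, one transversal CX, and four gates in the old carrier. It is then measured in its original trap. Refilling occurs between measurement and preparation. ∎

The standard SE circuit has $4d^2-4d$ gates, so hopping adds only $d$.

### C. Routing

To *route* a set of disjoint pairs of patches is to bring every pair into its own cell.

**Structured layers.** Give each program qubit a home cell, and execute a gate by placing one operand in the free slot of the other's cell. Suppose two consecutive layers have $g$ and $g'$ distinct vectors between operands. A patch's offset from home takes at most $g+1$ values in the first layer and $g'+1$ in the second. One round with at most $(g+1)(g'+1)$ stops therefore suffices.

A lattice layer whose gates are translates of one another has $g=1$, so a sequence of such layers needs at most four stops per round. Resource states hop directly into free slots, so data patches never visit a buffer zone.

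**Theorem 2 (arbitrary layers).** Let the sides of the cell grid be powers of $q\ge2$, with $N=2q^r$. From any placement, at any occupancy, any set of pairs can be routed in $r$ rounds of at most $6q-5$ stops.

*Proof.* Fill empty slots with dummies and complete the pairing arbitrarily. Label cells by the $r$ base-$q$ digits of their coordinates. In round $t$, a *line* is a set of $q$ cells that differ only in digit $t$.

Form a multigraph with one vertex per line and one edge per pair, allowing loops. It is $2q$-regular, so by Petersen's theorem [16] it splits into $q$ spanning 2-regular subgraphs. Send both patches of a pair in subgraph $c$ to the cell with digit value $c$ in their own lines. Every cell receives exactly two patches. Partners now agree in digit $t$ and still agree in all earlier digits. After $r$ rounds they share a cell.

A patch that stays in its cell keeps its slot. Every other patch has one of $2q-2$ cell displacements and one of three slot offsets. This gives $1+3(2q-2)$ stops. ∎

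Taking $q=2$ gives $\log_2(N/2)$ rounds of at most seven stops. For fixed $r$, the exponent can be halved by letting partners approach each other along different sets of displacements.

**Theorem 3 (optimal trade-off).** Let $N$ be large and $r\ge1$.

(a) From any placement of at most $N/2$ patches, any set of pairs can be routed in $r$ rounds of $O(N^{1/(2r)}\log^2N)$ stops. The implied constant is absolute.

(b) For any placement of an even number $m\ge N/2-1$ of patches, some pairing needs at least $e^{-1}(m/e)^{1/(2r)}$ stops in some round of every $r$-round schedule.

*Proof of (a).* We may assume $r\le\log_2N$. Pair up all remaining patches, giving a leftover patch a dummy partner beside it.

*Bins.* Number the cells row by row. Group consecutive cells into $M=\lfloor N/(2h)\rfloor$ bins of $h=\lceil C\ln N\rceil$ cells, with the last bin absorbing the remainder. Identify bins with $\mathbb Z_M$. Each bin holds at most $4h$ patches. The $n$ pairs occupy bins $(u_e,v_e)$, and $n/M\le(\tfrac12+o(1))h$.

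*Smoothing.* Fix a small constant $\varepsilon$, and put

$$\theta=\varepsilon M^{-1/(2r)},\qquad \sigma=\lceil4\ln N/(\varepsilon\theta)\rceil.$$

Let $\mu_1,\dots,\mu_{2r}$ be independent empirical distributions, each of $\sigma$ uniform samples from $\mathbb Z_M$.

Take a fixed $F\ge0$ on $\mathbb Z_M$ with mean $\bar F$. Then $(F*\mu_k)(z)$ averages $\sigma$ independent variables with mean $\bar F$, range $\|F\|_\infty$ and variance at most $\bar F\|F\|_\infty$. Bernstein's inequality and the AM–GM inequality give

$$|(F*\mu_k)(z)-\bar F|\le\varepsilon\bar F+\theta\|F\|_\infty\tag{2}$$

except with probability $2N^{-4}$. We use (2) $O(r^2M^2)$ times, always with $F$ determined by earlier samples. All instances therefore hold together with probability $1-o(1)$.

Convolution preserves the mean. After $k$ convolutions, iterating (2) bounds the maximum by

$$(1+3\varepsilon)\bar F+\theta^k\|F\|_\infty.\tag{3}$$

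Let $\nu=\mu_1*\cdots*\mu_{2r}$. Apply (3) to a point mass for $2r-1$ steps, and then the lower bound in (2). Since $\theta^{2r}\le\varepsilon^2/M$, we obtain $\nu\ge(1-4\varepsilon)/M$ everywhere.

*Paths.* Independently for each pair, draw a walk $z_0=u_e,z_1,\dots,z_{2r}$ whose $k$th increment has law $\mu_k$, conditioned on $z_{2r}=v_e$. After round $t$, place the first patch in bin $z_t$ and the second in bin $z_{2r-t}$. They meet after round $r$.

*Congestion.* Fix $1\le k<2r$. Put $\alpha=\mu_1*\cdots*\mu_k$, $\beta=\mu_{k+1}*\cdots*\mu_{2r}$, and

$$G(z,v)=\sum_{e:\,v_e=v}\alpha(z-u_e).$$

Apply (3) first for each fixed $v$, and then to the counts of all the $u_e$. This gives

$$G(z,v)\le\frac{8h}{M}+4h\theta^k,\qquad \sum_vG(z,v)\le(1+3\varepsilon)\frac nM+4h\theta.$$

Now fix $z$ and apply (3) to $v\mapsto G(z,v)$, using the reflections of the remaining $2r-k$ distributions. We get

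$$\sum_vG(z,v)\beta(v-z)\le\frac{1+3\varepsilon}{M}\Big[(1+3\varepsilon)\frac nM+4h\theta\Big]+\theta^{2r-k}\Big[\frac{8h}{M}+4h\theta^k\Big]=\frac{n/M+O(\varepsilon)h}{M}.$$

The expected number of walks with $z_k=z$ is thus

$$\sum_e\frac{\alpha(z-u_e)\,\beta(v_e-z)}{\nu(v_e-u_e)}\le\frac nM+O(\varepsilon)h\le\frac{2h}{3}.$$

For large $C$, Chernoff's bound and a union bound make all these counts at most $h$, with probability $1-o(1)$. Every bin then holds at most $2h$ patches after each round, and at most $h$ pairs after the last. Slots can be assigned accordingly.

*Stops.* A round uses at most $2\sigma$ bin displacements. Each corresponds to fewer than $8h$ differences of cell numbers, allowing for wrap-around. Each difference corresponds to at most two cell vectors and three slot offsets. The total is $O(\sigma h)=O(N^{1/(2r)}\log^2N)$. ∎

*Proof of (b).* There are at most $N^2$ displacements between slots. Hence there are at most $N^{2rs}s^{rm}$ schedules with $s$ stops per round. A schedule routes at most one of the $(m-1)!!\ge(m/e)^{m/2}$ complete pairings. Routing them all requires

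$$r(m\ln s+2s\ln N)\ge\tfrac m2\ln(m/e).$$

If $s\le m/(2\ln N)$, this gives $1+\ln s\ge\ln(m/e)/(2r)$, as claimed. Otherwise $s$ already exceeds the claimed bound for large $N$. ∎

With a constant number of stops, (b) forces $r=\Omega(\log N)$. Theorem 2 is therefore optimal in order for this architecture.

## VI. Architectural Modelling

### A. Delayed-erasure decoding

Consider a patch measured in Z; the X case is symmetric. Propagate its logical Z backwards through the CX circuit to a product $\bar O$ of logical Z operators on the inputs. Call a patch *supported* at a given time if the propagated operator acts on it.

For each cell, CX layer and Z check, join two sets of tracks:

- the opening tracks of that check on the cell's patches supported before the layer;
- the closing tracks of that check on those supported after it.

Transversal CX acts on checks as it does on logical operators. The joined tracks therefore define a *detector*, a parity of outcomes that vanishes without faults. At an input, a closing track is a detector by itself. At the final measurement, the measured check replaces the closing track.

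Joining the row-$i$ tracks likewise gives a parity $L_i$ that equals the value of $\bar O$ without faults.

Each track belongs to one detector, and an atom keeps its row for life. Lemma 1 then gives three properties.

- **(P1)** An X error on one atom at one time flips at most two detectors.
- **(P2)** All X errors on an atom of row $i$, at any times, leave $L_{i'}$ unchanged for $i'\ne i$.
- **(P3)** $L_{i-1}+L_i$ is a sum of detectors.

Build a graph whose vertices are the detectors and one boundary vertex. Include an edge for every nontrivial X pattern at every location. The pattern $X_uX_v$ after $u\to v$ equals $X_u$ before it. Every edge is thus an X error on a single atom, its *owner*, and (P1) bounds its endpoints. Discard edges that flip no detector; by (P2) and (P3), they flip no $L_i$.

The decoder records lost outcomes as 0. It gives weight 0 to edges owned by lost atoms, which we call *erased*, and weight 1 to all others. It finds a minimum-weight edge set with the observed detector values by matching, and corrects $L_1$ accordingly. All required outcomes and flags are available at the end of the round in which the patch is measured.

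### B. Logical error rate

**Theorem 4.** Consider any program with $Q$ patches in total and $T$ rounds, with inputs in the code space.

(a) If $\ell$ atoms are lost and $f$ locations are faulty, with $\ell+2f<d$, the decoded outcomes have exactly the ideal distribution.

(b) Suppose atoms are lost with probability at most $\lambda$ per lifetime, and locations are faulty with probability at most $p$, all independently. Put $\xi=\max(\lambda,2\sqrt p)$. There is an absolute constant $C$ such that, for $C\xi\le\frac12$, the total variation error is

$$O(QNTd^2)\,(C\xi)^d.\tag{4}$$

*Proof.* Fix the faulty locations, the lost atoms and their loss times.

*Reduction to Pauli errors.* Following [4], replace each lost atom by a dummy. Reset it to $|0\rangle$ before any gate it controls, and to $|+\rangle$ before any gate that targets it. These gates then act as the identity. Before measurement, reset it to give outcome 0.

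Expand all resets and faults in Pauli operators. In each term, the X errors form an edge set $\mathcal E$. It consists of erased edges and at most one further edge per faulty location. Z errors affect none of the detectors or parities under consideration.

*A wrong correction needs a long cycle.* Let $\mathcal E'$ be the decoder's edge set. Their symmetric difference splits into edge-disjoint simple cycles, possibly through the boundary vertex. If the correction is wrong, some cycle $\gamma$ flips $L_1$. By (P3), it flips every $L_i$.

Suppose $\gamma$ has $u$ unerased edges, and its erased edges have $\kappa$ distinct owners. By (P2),

$$\kappa+u\ge d.$$

Adding $\gamma$ to $\mathcal E'$ cannot lower its weight. So at least $u/2$ of the unerased edges belong to $\mathcal E$, and these lie at distinct faulty locations.

Call any cycle with both properties *bad*. Whether one exists depends only on the lost atoms and faulty locations. A bad cycle implies $\ell+2f\ge\kappa+u\ge d$.

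*Adaptive measurements.* Suppose no patch has a bad cycle in either basis. Fix a complete physical measurement record. It determines the bases and the decoded string $y$. Let $\Pi_y$ project the logical inputs onto the joint eigenspace, with values $y$, of the corresponding operators $\bar O$.

Every nonzero Pauli term for this record is decoded correctly, so it vanishes outside the range of $\Pi_y$. By linearity, the same holds for every Kraus operator of the record. The actual measurement effect $A_y$ therefore satisfies $A_y=\Pi_yA_y\Pi_y$.

The $\Pi_y$ are the effects of the ideal program and sum to the identity. They are orthogonal, because two strings use the same basis at their first differing outcome. Since $\sum_yA_y=I$, we conclude that $A_y=\Pi_y$. This proves (a).

*Probability of a bad cycle.* We use cluster counting as in [17]. Regard atoms and edges as objects, with an atom touching the endpoints of all its edges. Two objects are adjacent if they touch a common detector.

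Every atom has boundedly many locations, and every detector joins at most four tracks of bounded size. The adjacency degree is thus bounded by an absolute constant $\Delta$. There are $K=O(NTd^2)$ objects, and at most $K(e\Delta)^w$ connected sets of $w$ objects.

A bad cycle gives a connected set of $\kappa$ lost atoms and $u$ edges, with $w=\kappa+u\ge d$. A given set arises with probability at most $\lambda^\kappa2^up^{u/2}\le\xi^w$. Summing over $w\ge d$, the $Q$ patches and both bases gives (4) with $C=e\Delta$. ∎

The condition in (a) is optimal for a distance-$d$ code, which cannot correct every combination with $\ell+2f\ge d$.

## VII. Comparison Setup

**Benchmarks.** We compare operation counts for a single logical gate, for translation-invariant lattice layers and for worst-case CX layers. We have not recompiled or simulated the benchmarks of [1].

**Baseline.** We use the rates of Sec. IV and the handoff counts stated in [1]. These are four per gate for the zoned layout, and at most two with deferred transfers.

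## VIII. Results

### A. Accumulated loss

Table II evaluates (1) without its transport term. The lifetime column adds eight SE gates and one image.

**Table II. First-order loss, excluding transport.**

| Architecture | Handoffs | Loss per logical gate | Loss per lifetime |
|---|---|---|---|
| Zoned | 4 | 0.9% | 1.8% |
| [1], upper count | 2 | 0.5% | 1.4% |
| [1], with further reuse | 1 | 0.3% | 1.2% |
| This work | 0 | 0.1% | 1.0% |

**The handoff term vanishes for every program.** In the lifetime column, two handoffs give a 1.29× gain over the zoned layout, close to the 1.25× reported in [1]. The same accounting gives 1.8× for our design. A failed refill counts as an initial loss and contributes only at second order.

Transport must be charged separately. If its second round has $s$ stops, an atom travels at most $2s+4$ straight legs, including both readout trips. For lattice layers this is at most 12 legs. Their cost is below that of two handoffs whenever $p_{\rm mv}<3.3\times10^{-4}$, even if the baseline pays nothing for transport.

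### B. Routing time

With $k$ AODs, the router of [1] needs at least $g/k$ transport steps for a layer with $g$ gate vectors that are distinct up to sign.

Every placement of $m$ patches admits a layer with $g\ge(m-1)/4$. Indeed, after $g$ pairs are chosen, an unpaired patch has $m-2g-1$ possible partners, and at most $2g$ of them repeat a vector.

**The worst-case number of transport steps falls from $\Omega(N/k)$ to $O(\log N)$.** This matches the order achieved in [6], using only rigid translations and no handoffs.

At fixed heating, the model of [1] makes a move's duration proportional to the square root of its length. On a nearly square grid, the strides in Theorem 2 with $q=2$ form geometric series. Motion between stops then takes time $O(\sqrt d\,N^{1/4})$, the order of one move across the array. The worst case for [1] is $\Omega(\sqrt d\,N/k)$. Each of our rounds also needs a readout and, with a separate readout zone, a trip there and back.

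These gains are asymptotic. We do not claim a measured speedup at 100 qubits.

### C. Logical error scaling

**Equation (4) gives loss exponent $d$ for complete programs with a matching decoder.** This compares with about $d/2$ for the SE circuit used in [1], and about $2d/3$ for the published matching decoders on rotated codes [4], [10]. We have not optimized $C$, so (4) does not provide a numerical error rate at present-day parameters.

### D. Hardware targets

Each carrier has $N(d+1)^2$ traps. The half-filled layouts use twice as many slots as patches, whereas Theorem 2 permits full occupancy. At $d=11$, the budget in [1] of 100 tones per axis accommodates $8\times4$ cells per AOD. Four AODs thus provide two carriers of 128 slots. Scan range and factory delivery are additional requirements. If readout can be done in place, one carrier can be a static SLM array.

Vacant carrier traps must be refillable between readout and preparation. A Hadamard gate costs three $|Y\rangle$ states, since a rigid carrier cannot rotate a patch. Errors in preparing resource states add to (4), and we do not improve the cultivation protocol of [1].

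## IX. Conclusions

The atom replacement that loss correction requires can also route logical qubits. Two rigid arrays then suffice for universal computation on supplied resource states, with no handoffs of live atoms, logarithmic-depth routing and full loss distance under matching. The trade-off between rounds and translations is tight up to a factor $O(\log^2N)$. Circuit-level simulation and handoff-free resource-state factories are the natural next steps.
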